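\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Cons}[equation]{Construction}

\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}

\newcommand{\nc}{\newcommand}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\nc{\rmH}{\mathrm{H}}
\nc{\cD}{\mathcal{D}}
\nc{\cE}{\mathcal{E}}
\nc{\cF}{\mathcal{F}}
\nc{\cP}{\mathcal{P}}
\nc{\cS}{\mathcal{S}}
\nc{\cU}{\mathcal{U}}
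\nc{\sP}{\underline{\mathcal{P}}}
\nc{\sHom}{\underline{\mathrm{Hom}}}
\nc{\eps}{\epsilon}
\nc{\inv}{^{-1}}
\nc{\nor}{\trianglelefteq}

\begin{document}

\title[Gluing equivalences along the Brown complex]
{Derived equivalences of blocks and \\ gluing along the Brown complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that local splendid Rickard equivalences between two blocks glue to a
unique stable equivalence, provided only that they agree up to isomorphism. For
abelian defect groups, gluing from centralizers alone is obstructed by a single
cohomology class and is unique up to a line bundle on the Brown complex.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. All groups are
finite and all modules are finite dimensional. Complexes are bounded unless we
say otherwise, and $\simeq$ means homotopy equivalence.

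\medbreak

Some representations of a group $G$ can be assembled from data living on its
nontrivial $p$-subgroups. The model case is that of the endotrivial modules
which are trivial plus free on a Sylow subgroup. Balmer~\cite{Bal18} identified
their group with the prime-to-$p$ torsion among the equivariant line bundles on
the Brown complex, and asked for similar constructions beyond endotrivial
modules. Grodal~\cite{Gro23} then described the same group by characters of the
normalizers $N_G(Q)$, required to agree on $N_G(Q)\cap N_G(R)$ for $Q<R$.

Tensoring with such a module is the simplest example of a stable equivalence
built from local data. Building general ones is the first half of Rouquier's
strategy~\cite{Rou01,Rou06} for Brou\'e's abelian defect group
conjecture~\cite{Bro90}: \emph{glue} derived equivalences between local blocks
into a stable equivalence, then \emph{lift} the latter to a derived equivalence.
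The local data are now complexes of bimodules, known only up to homotopy. One
would expect to need isomorphisms on overlaps, cocycle conditions and higher
homotopies. We prove that none of these is needed.

Let $B=kGb$ and $B'=kHc$ be blocks with a common defect group $P$, and with
maximal Brauer pairs $(P,e_P)$ and $(P,f_P)$ defining the same fusion system
$\cF$. Write $(Q,e_Q)$ and $(Q,f_Q)$ for their subpairs. We view bimodules as
modules for $\Gamma=G\times H$ and denote by $f\mapsto f^\circ$ the antipode.
A Brauer pair $\pi=(R,\eps)$ of $\Gamma$ is called \emph{diagonal} if it is
conjugate to
\[
\pi_Q=(\Delta Q,\ e_Q\otimes f_Q^\circ)
\]
for some $Q\le P$, and \emph{nontrivial} if $R\ne1$. If $X$ is a complex of
$p$-permutation modules with Brauer quotient $X(R)$, we put $X(\pi)=\eps X(R)$.
A complex of $p$-permutation $(B,B')$-bimodules is \emph{splendid} if
$X(\pi)=0$ for all non-diagonal $\pi$; compare \cite{Ric96,Lin18}. Its terms
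are then projective on each side.

A complex $X$ of $(B,B')$-bimodules, projective on each side, is
\emph{Rickard} if the natural maps
\begin{equation}\label{eq:units}
B'\to\End^\bullet_B(X)\qquad\text{and}\qquad B\to\End^\bullet_{B'}(X)
\end{equation}
are homotopy equivalences of complexes of bimodules. It is \emph{stably
Rickard} if their cones are homotopy equivalent to complexes of projective
bimodules. Accordingly, $X$ induces an equivalence of derived, or of stable,
categories. Two complexes of $p$-permutation modules are \emph{stably
isomorphic} if they are isomorphic in the Verdier quotient of the homotopy
category by the complexes of projectives.

\begin{Def}\label{def:LE}
A \emph{local equivalence} between $B$ and $B'$ assigns to every nontrivial
diagonal pair $\pi=(R,\eps)$ a complex $C_\pi=\eps C_\pi$ of $p$-permutation
$k[N_\Gamma(\pi)/R]$-modules, subject to the following conditions.
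\begin{enumerate}[(LE\,1)]
\item ${}^\gamma C_\pi\simeq C_{{}^\gamma\pi}$ for all $\gamma\in\Gamma$.
\item If $\pi\nor\pi'$, then $C_\pi(\pi')\simeq C_{\pi'}$ over
$N_\Gamma(\pi)\cap N_\Gamma(\pi')$ when $\pi'$ is diagonal, and
$C_\pi(\pi')=0$ otherwise.
\item $C_{\pi_Q}$ restricts to a Rickard complex of
$(kC_G(Q)e_Q,\,kC_H(Q)f_Q)$-bimodules.
\end{enumerate}
Only the homotopy classes of the $C_\pi$ are retained. The equivalences in
(LE\,1) and (LE\,2) must exist, but they are not part of the data.
\end{Def}

Our main result is the following; it is proved in Section~\ref{sec:results}.

\begin{Thm}\label{thm:main}
The assignment $X\mapsto (X(\pi))_\pi$ is a bijection from the stable
isomorphism classes of splendid stably Rickard complexes of $(B,B')$-bimodules
to the local equivalences between $B$ and $B'$.
\end{Thm}

The blocks need not be principal, and $P$ may be non-abelian and of any rank.
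The theorem is deduced from a gluing statement for complexes of $p$-permutation
modules over an arbitrary group, Theorem~\ref{thm:glue}, which offers an answer
to Balmer's question. Its one-dimensional case is the description of endotrivial
modules recalled above; see Remark~\ref{rem:endo}.

Line bundles reappear when the local complexes are only given over the
centralizers, as they usually are. Let $\cF^*$ be the full subcategory of $\cF$
on the nontrivial subgroups.

\begin{Thm}\label{thm:gerbe}
Suppose that $P$ is abelian. Let $Y=(Y_\pi)$ be a family as in
Definition~\ref{def:LE}, except that $Y_\pi$ is only a complex for
$C_\Gamma(R)/R$ and that the equivalence in \textup{(LE\,2)} is only required
over the centralizer of $\pi'$. There is a class
\[
o(Y)\in \rmH^2(\cF^*,k^\times)
\]
which vanishes if and only if some splendid stably Rickard complex $X$ satisfies
$X(\pi)\simeq Y_\pi$ over $C_\Gamma(R)$ for all nontrivial diagonal $\pi=(R,\eps)$.
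In that case the stable isomorphism classes of such $X$ form a torsor under
$\rmH^1(\cF^*,k^\times)$.
\end{Thm}

The poset of nontrivial Brauer pairs $(Q,e)$ of $B$ is the Brown complex of the
block. The group $\rmH^1(\cF^*,k^\times)$ classifies the flat $G$-equivariant
$k$-line bundles on it for which $C_G(Q)$ acts trivially on the fiber over
$(Q,e)$. For the principal block it is a subgroup of the group studied
in~\cite{Bal18}. The class $o(Y)$ can be nonzero; see Example~\ref{exa:obstr}.

Let us place these results among earlier ones. That a \emph{given} splendid
complex can be tested on its Brauer quotients is due to Rickard~\cite{Ric96} and
Rouquier~\cite{Rou01}, using Bouc~\cite{Bou98}. We reprove the version we need.
For \emph{modules}, gluing goes back to Brou\'e's parametrization of
$p$-permutation modules~\cite{Bro85}; see also Biland~\cite{Bil13}. For
complexes, Rouquier~\cite{Rou01} glued principal blocks with abelian defect
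groups of rank two. In~\cite{Rou06} he outlined a general approach through
sheaves of $p$-permutation modules, in which compatible isomorphisms belong to
the data; we do not know of a full published account. What we believe to be new
is that isomorphism classes suffice in complete generality, that they determine
the glued complex, and Theorem~\ref{thm:gerbe}.

We do not solve the lifting problem, and we claim no new case of Brou\'e's
conjecture. Corollary~\ref{cor:Broue} shows that, as Rouquier envisaged, lifting
is all that remains.

\section{Brauer quotients and patching}\label{sec:setup}

Here and in Section~\ref{sec:cons}, $\Gamma$ is any group and $N$ is a normal
subgroup. When a group comes without a specified normal subgroup, we take $N=1$.

\begin{Not}\label{not:P}
Let $\cS$ be the set of $p$-subgroups $Q\le\Gamma$ with $Q\cap N=1$. Let
$\cP=\cP(\Gamma)$ be the category of $p$-permutation $k\Gamma$-modules which are
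projective over $N$. These are the summands of the modules $k\Omega$, where
$\Omega$ is a $\Gamma$-set on which $N$ acts freely. The Brauer quotient
\[
M(Q)=M^Q\Big/\sum_{Q'<Q}\Tr_{Q'}^Q M^{Q'}
\]
satisfies $(k\Omega)(Q)=k[\Omega^Q]$. It vanishes on $\cP$ unless $Q\in\cS$.

For $Q\in\cS$ we have $N_N(Q)=C_N(Q)$, and we equip $W_Q=N_\Gamma(Q)/Q$ with
this normal subgroup. Then $M(Q)\in\cP(W_Q)$. The set playing the role of $\cS$
for $W_Q$ consists of the $R/Q$ with $Q\nor R\in\cS$, and the centralizer of
$R/Q$ in $C_N(Q)$ is $C_N(R)$. We use the standard facts~\cite{Bro85}
\begin{gather*}
M(Q)(R/Q)\cong M(R),\qquad \Hom_k(M,M')(Q)\cong\Hom_k(M(Q),M'(Q)),\\
\Br_Q\circ\Tr_Q^\Gamma=\Tr_1^{W_Q}\circ\Br_Q ,
\end{gather*}
where the isomorphisms are natural. If $\Pi$ is a projective $kW_Q$-module, put
$\tilde\Pi=\Ind_{N_\Gamma(Q)}^\Gamma\Pi\in\cP$. Then $\tilde\Pi(Q)\cong\Pi$, and
$\tilde\Pi(R)=0$ unless $R$ is conjugate to a subgroup of $Q$. Indeed, this is
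clear for $\Pi=kW_Q$.
\end{Not}

\begin{Not}
A subset $\cU\subseteq\cS$ is \emph{open} if it is closed under conjugation and
under passing to larger members of $\cS$. Let $\cP_\cU$ be the quotient of $\cP$
by the ideal of morphisms $f$ such that $f(R)=0$ for all $R\in\cU$. This ideal is
\begin{equation}\label{eq:ideal}
\sum_{S\in\cS\setminus\cU}\Tr_S^\Gamma\Hom_S(M,M').
\end{equation}
To see this, we may replace $\Hom_k(M,M')$ by some $k\Omega$. The orbit sums
form a basis of $(k\Omega)^\Gamma$. Each is a trace from a Sylow subgroup $S$ of
a point stabilizer, and survives under $\Br_R$ exactly when $R$ is conjugate
into $S$. The surviving images have disjoint supports, which gives the claim.

Thus $\cP_\cS=\cP$, while $\cU=\cS\setminus\{1\}$ gives the quotient $\sP$ of
$\cP$ by the morphisms that factor through a projective. For $R\in\cU$, the
Brauer quotient is a functor $\cP_\cU\to\cP(W_R)$. Note that a complex over
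$\cP_\cU$ satisfies $d^2=0$ only modulo~\eqref{eq:ideal}.
\end{Not}

\begin{Rem}\label{rem:min}
All these categories are Krull--Schmidt. A complex over any of them is the sum
of a \emph{minimal} complex, whose differential lies in the radical, and of
complexes of the form $M\xrightarrow{1}M$. Homotopy equivalent minimal complexes
are isomorphic, and the quotient functors preserve minimality.
\end{Rem}

We shall add one conjugacy class of subgroups at a time, by an analogue of
Milnor's patching of projective modules.

\begin{Prop}\label{prop:square}
Let $Q$ be a minimal member of an open set $\cU$, let $\cU'$ be obtained from
$\cU$ by removing the conjugates of $Q$, and put $W=W_Q$. The Brauer quotient at
$Q$ induces a commutative square
\[
\xymatrix@R=1.5em{
\cP_\cU\ar[r]\ar[d]&\cP(W)\ar[d]\\
\cP_{\cU'}\ar[r]&\sP(W)
}
\]
with the following properties.
\begin{enumerate}[\rm(a)]
\item It identifies the kernels of the two vertical functors on morphisms.
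Hence, for all $M,M'\in\cP$, there is an exact sequence
\begin{multline*}
0\to\Hom_{\cU}(M,M')\to\Hom_{\cU'}(M,M')\oplus\Hom_W(M(Q),M'(Q))\\
\to\sHom_W(M(Q),M'(Q))\to0 .
\end{multline*}
\item Every triple consisting of $M'\in\cP_{\cU'}$, $V\in\cP(W)$ and an
isomorphism $M'(Q)\cong V$ in $\sP(W)$ comes, up to isomorphism, from an object
of $\cP_\cU$.
\end{enumerate}
\end{Prop}

\begin{proof}
By~\eqref{eq:ideal}, the left-hand kernel consists of the classes of traces from
$Q$. The Brauer quotient at $Q$ is injective on it, by definition of $\cP_\cU$.
Its image is $\Tr_1^W\Hom_k(M(Q),M'(Q))$, which is the right-hand kernel. This
gives the square and~(a), since the vertical functors are full.

For (b), write $M'(Q)=V_0\oplus\Pi_0$ and $V=V_1\oplus\Pi_1$, with $\Pi_i$
projective and $V_i$ without projective summands. By~(a), the zero map of $M'$
and the projection onto $\Pi_0$ together define an idempotent of $M'$ in
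$\cP_\cU$. Its kernel $M_0$ is isomorphic to $M'$ in $\cP_{\cU'}$, and
$M_0(Q)=V_0$. Any lift of the given stable isomorphism $V_0\to V_1$ is an
isomorphism. So $M_0\oplus\tilde\Pi_1$ is the required object.
\end{proof}

The next lemma is a relative form of a theorem of Bouc~\cite{Bou98}.

\begin{Lem}\label{lem:Bouc}
Let $X$ be a minimal complex over $\cP_\cU$. If $\rmH^i(X(R))=0$ for all
$R\in\cU$ and all $i\neq0$, then $X$ is concentrated in degree zero. If all the
$X(R)$ are acyclic, then $X=0$.
\end{Lem}

\begin{proof}
Let $d:M\to M'$ be such that $d(R)$ is onto for all $R\in\cU$. Then
$\Hom_\cU(L,M)\to\Hom_\cU(L,M')$ is onto for every $L$. This follows by
induction on $\cU$ from Proposition~\ref{prop:square}\,(a), because the functor
$\Tr_1^W\Hom_k(L(Q),-)$ preserves surjections. So $d$ is a split epimorphism.
By minimality, if $n$ is the top degree of $X\neq0$, then $\rmH^n(X(R))\ne0$ for
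some $R\in\cU$. Duality gives the same conclusion in the bottom degree.
\end{proof}

\begin{Lem}\label{lem:nocontr}
Let $X$ be a minimal complex over $\cP$ and let $Q\in\cS$. No nonzero direct
summand of $X(Q)$ is a contractible complex of projective $kW_Q$-modules.
\end{Lem}

\begin{proof}
Otherwise there are a projective $\Pi\ne0$ and maps $a:\Pi\to X^i(Q)$ and
$a':X^{i+1}(Q)\to\Pi$ with $a'\,d(Q)\,a=1$. Both maps are traces from the trivial
subgroup of $W_Q$, so they lift to $\tilde a:\tilde\Pi\to X^i$ and
$\tilde a':X^{i+1}\to\tilde\Pi$. The endomorphism $\tilde a'd\,\tilde a$ is
radical, hence nilpotent, yet its Brauer quotient is the identity of $\Pi$.
\end{proof}

Our last tool is a formula familiar from~\cite{Ric96}.

\begin{Lem}\label{lem:formula}
For $U\in\cP$, the fixed points $U^N$ form a $p$-permutation
$k[\Gamma/N]$-module, which is projective if $U$ is. For every $p$-subgroup
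$\bar S\le\Gamma/N$, the maps $U^{NS}\subseteq U^S\to U(S)$ induce a natural
isomorphism
\[
U^N(\bar S)\cong\bigoplus_S U(S)^{C_N(S)},
\]
where $S$ runs over the $N$-conjugacy classes of members of $\cS$ with image
$\bar S$.
\end{Lem}

\begin{proof}
The map is well defined because $\Tr_{NS'}^{NS}=\Tr_{S'}^S$ on $U^{NS'}$ for
$S'\le S$. We may assume $U=k\Omega$, so that $U^N\cong k[\Omega/N]$. The
left-hand side has a basis indexed by the $\bar S$-stable $N$-orbits. In such an
orbit, the point stabilizers in the preimage of $\bar S$ form one $N$-class of
subgroups $S$ as in the statement, and the $S$-fixed points form one
$C_N(S)$-orbit. So our map matches the obvious bases.
\end{proof}

\section{Constructing complexes from local families}\label{sec:cons}

The construction has two steps. Patching produces a complex over $\sP$, whose
differential squares to zero only modulo projectives. We then correct it into a
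genuine complex. One vanishing property drives both steps.

\begin{Def}
A complex $X$ over $\cP_\cU$ is \emph{rigid} if, for every $R\in\cU$, the complex
$\End^\bullet_{C_N(R)}(X(R))$ has cohomology only in degree zero. A complex over
$\cP$ is \emph{locally rigid} if its image in $\sP$ is rigid.
\end{Def}

\begin{Def}\label{def:LF}
A \emph{local family} assigns to every $1\ne Q\in\cS$ the homotopy class of a
complex $X_Q$ over $\cP(W_Q)$, subject to the following conditions.
\begin{enumerate}[(LF\,1)]
\item ${}^\gamma X_Q\simeq X_{{}^\gamma Q}$ for all $\gamma\in\Gamma$.
\item $X_Q(R/Q)\simeq X_R$ over $N_\Gamma(Q)\cap N_\Gamma(R)$ whenever
$Q\nor R\in\cS$.
\item $\End^\bullet_{C_N(Q)}(X_Q)$ has cohomology only in degree zero.
\end{enumerate}
\end{Def}

\begin{Prop}\label{prop:split}
Let $X$ be a rigid complex over $\cP$, respectively over $\sP$. Then
$E=\End_N^\bullet(X)$ is homotopy equivalent to an object in degree zero, as a
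complex over $\cP(\Gamma/N)$, respectively over $\sP(\Gamma/N)$. In the first
case, every endomorphism of $X$ in the homotopy category of $\sP$ lifts to the
homotopy category of $\cP$.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:formula}, $E$ is a complex over the stated category, and its
Brauer quotients are sums of complexes $\End^\bullet_{C_N(S)}(X(S))$. So
Lemma~\ref{lem:Bouc} gives the first claim. In the first case, the kernel of
$\End^\bullet_{\cP}(X)\to\End^\bullet_{\sP}(X)$ is
\[
\Tr_1^\Gamma\End_k^\bullet(X)=\Tr_1^{\Gamma/N}E,
\]
because the terms of $\End_k^\bullet(X)$ are projective over $N$. This kernel is
obtained from $E$ by applying an additive functor, so its $\rmH^1$ vanishes.
Hence the map is onto on $\rmH^0$.
\end{proof}

\begin{Prop}\label{prop:unique}
Let $X$ and $Y$ be complexes over $\cP_\cU$, with $X$ rigid. If
$X(R)\simeq Y(R)$ over $W_R$ for all $R\in\cU$, then $X\simeq Y$.
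\end{Prop}

\begin{proof}
We use induction on $\cU$, in the notation of Proposition~\ref{prop:square}.
Choose homotopy equivalences $f':X\to Y$ over $\cP_{\cU'}$ and $g:X(Q)\to Y(Q)$
over $\cP(W)$. Then $g\inv f'(Q)$ is an automorphism of $X(Q)$ in the homotopy
category of $\sP(W)$. The complex $X(Q)$ is rigid over $\cP(W)$, by
Notation~\ref{not:P}. A surjection of finite dimensional algebras is onto on
units, so Proposition~\ref{prop:split} lifts $g\inv f'(Q)$ to an automorphism $u$
of $X(Q)$ in the homotopy category of $\cP(W)$.

Now $f'$ and $gu$ have homotopic images over $\sP(W)$. Apply
Proposition~\ref{prop:square}\,(a) to the complexes of morphisms from $X$ to $Y$.
The resulting long exact sequence yields $f:X\to Y$ over $\cP_\cU$ which induces
$f'$ and $gu$ up to homotopy. The cone of $f$ has acyclic Brauer quotients at all
$R\in\cU$, so it is contractible by Lemma~\ref{lem:Bouc}.
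\end{proof}

\begin{Cons}\label{cons:patch}
Let $(X_Q)$ be a local family. For every open $\cU\not\ni1$ we construct a
complex $X$ over $\cP_\cU$ with $X(R)\simeq X_R$ for all $R\in\cU$. Take $Q$,
$\cU'$ and $W$ as in Proposition~\ref{prop:square}, and suppose that $X'$ has
been constructed over $\cP_{\cU'}$.

Compare $X'(Q)$ and $X_Q$ as complexes over $\sP(W)$. For $Q\lhd R\in\cS$ with
$R\neq Q$, both have Brauer quotient at $R/Q$ equivalent to the restriction of
$X_R$, by~(LF\,2). They are rigid by~(LF\,3). Proposition~\ref{prop:unique},
applied to the group $W$, gives $X'(Q)\simeq X_Q$ over $\sP(W)$.

Choose $X_Q$ minimal. By Remark~\ref{rem:min}, $X'(Q)$ is \emph{isomorphic}
over $\sP(W)$ to the sum of $X_Q$ and of some complexes $M\xrightarrow{1}M$. This
sum is the image of a complex $V\simeq X_Q$ over $\cP(W)$. We now patch $X'$
and $V$, using Proposition~\ref{prop:square}\,(b) for the terms and~(a) for the
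differentials. The result is a complex $X$ over $\cP_\cU$ with $X(Q)\cong V$,
whose image over $\cP_{\cU'}$ is $X'$. By (LF\,1), it also has the required
Brauer quotients at the conjugates of $Q$.

At the end of the induction we have a rigid complex over $\sP$ realizing
$(X_Q)$.
\end{Cons}

\begin{Not}
Let $T=(\cdots\to T^{-2}\to T^{-1}\to T^0=k)$ be an augmented projective
resolution of the trivial $k\Gamma$-module. For $U\in\cP$, the unbounded complex
$U\otimes T$ splits over $N$, so $(U\otimes T)^N$ is an augmented projective
resolution of $U^N$. Hence, for $s\ge0$, we have a natural isomorphism with Tate
cohomology
\[
\rmH^{-s}\big((U\otimes T)^\Gamma\big)\cong\hat\rmH^{-s}(\Gamma/N,U^N).
\]
For complexes $X,Y$ over $\sP$, let $\cE_s(X,Y)$ be the complex with terms
\[
\cE_s(X,Y)^m=\bigoplus_i\rmH^{-s}\Hom^\bullet_\Gamma(X^i,Y^{i+m}\otimes T)
\]
and with differential induced by those of $X$ and $Y$. It is obtained by applying
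the additive functor $\hat\rmH^{-s}(\Gamma/N,-)$ to each term of
$\Hom^\bullet_N(X,Y)$. In particular $\cE_0(X,Y)=\Hom_{\sP}^\bullet(X,Y)$. If $X$
is rigid and $Y\simeq X$, Proposition~\ref{prop:split} gives
\begin{equation}\label{eq:vanish}
\rmH^m(\cE_s(X,Y))=0\qquad\text{for all }m\ne0\text{ and }s\ge0.
\end{equation}
\end{Not}

\begin{Cons}\label{cons:rectify}
Let $X$ be a rigid complex over $\sP$, concentrated in degrees $a,\dots,a'$. We
construct a complex over $\cP$ whose image in $\sP$ is $X$, by the usual
obstruction theory for twisted complexes. Consider
\[
Z=\bigoplus_{i=a}^{a'}(X^i\otimes T)[-i]
\]
with the differential $\delta_0$ coming from $T$. A graded $\Gamma$-linear
endomorphism of $Z$ has \emph{weight} $j$ if it maps the $i$-th summand to the
$(i+j)$-th for all $i$. Brackets denote graded commutators.

The quotient $(X^i\otimes T)/X^i$ is a complex of projectives, bounded above, and
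$X^{i+j}\otimes T$ is acyclic. So restriction to $X^i$ identifies the
$[\delta_0,-]$-cohomology in weight $j$ and degree $n\le j$ with
$\cE_{j-n}(X,X)^j$. Choose representatives in $\cP$ of the differentials of $X$.
They define $\delta_1$ of weight one and degree one with
$[\delta_0,\delta_1]=0$, and $[\delta_1,-]$ induces the differential of
$\cE_s(X,X)$ up to sign.

We look for $\delta_j$ of weight $j$ and degree one such that
$(\sum_j\delta_j)^2=0$. Since $d^2=0$ in $\sP$, there is $\delta_2$ with
$\delta_1^2+[\delta_0,\delta_2]=0$. Suppose that $j\ge2$ and that
$D=\delta_0+\cdots+\delta_j$ satisfies
\[
D^2=\omega_{j+1}+\omega_{j+2}+\cdots
\]
with $\omega_l$ of weight $l$. The identity $[D,D^2]=0$ gives
\[
[\delta_0,\omega_{j+1}]=0\qquad\text{and}\qquad
[\delta_1,\omega_{j+1}]=-[\delta_0,\omega_{j+2}].
\]
Thus $\omega_{j+1}$ defines a cocycle of degree $j+1$ in $\cE_{j-1}(X,X)$.
By~\eqref{eq:vanish} there are $\eta$ and $\theta$ of degree one, and of weights
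$j$ and $j+1$, with
\[
[\delta_0,\eta]=0\qquad\text{and}\qquad
\omega_{j+1}=[\delta_1,\eta]+[\delta_0,\theta].
\]
Replace $\delta_j$ by $\delta_j-\eta$ and put $\delta_{j+1}=-\theta$. As $\eta^2$
has weight $2j\ge j+2$, the new $D^2$ vanishes in all weights up to $j+1$. Weights
are bounded by $a'-a$, so the process ends with $D^2=0$.

The part of $(Z,D)$ in degrees $\ge a$ is a bounded complex over $\cP$. Its term
of degree $i$ is the sum of $X^i$ and a projective, and only $\delta_1$ has a
component $X^i\to X^{i+1}$. So its image in $\sP$ is $X$.
\end{Cons}

\begin{Thm}\label{thm:glue}
The assignment $X\mapsto(X(Q))_{Q\ne1}$ is a bijection from the stable
isomorphism classes of locally rigid complexes over $\cP$ to the local families.
\end{Thm}

\begin{proof}
The assignment is well defined because Brauer quotients at nontrivial subgroups
kill projectives. It is onto by Constructions~\ref{cons:patch}
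and~\ref{cons:rectify}.

Suppose that $X$ and $Y$ give the same family. By Proposition~\ref{prop:unique}
there is a homotopy equivalence $f:X\to Y$ over $\sP$. View
$\Hom^\bullet_\Gamma(X,Y\otimes T)$ as a double complex, with finitely many
columns, and take cohomology along $T$ first. The first page of the spectral
sequence consists of the complexes $\cE_s(X,Y)$, and~\eqref{eq:vanish} shows that
it degenerates on the second page. Hence
\[
\rmH^0\Hom^\bullet_\Gamma(X,Y\otimes T)\cong\rmH^0(\cE_0(X,Y)),
\]
and $f$ lifts to a chain map $X\to Y\otimes T$. Choose $a$ such that $X$ and $Y$
vanish in degrees $<a$, and let $Y'$ be the part of $Y\otimes T$ in degrees
$\ge a$. We get maps of bounded complexes $X\to Y'\leftarrow Y$, both of which
are homotopy equivalences over $\sP$. By Remark~\ref{rem:min}, their cones are
homotopy equivalent to complexes of projectives. So $X$ and $Y$ are stably
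isomorphic.
\end{proof}

\begin{Exa}
Rigidity cannot be dropped. For $\Gamma=C_2$, $N=1$ and $p=2$, the exact complex
$k\to k\Gamma\to k$ and the complex $k\to0\to k$ have the same Brauer quotient at
$\Gamma$. They are not stably isomorphic, since only the first one vanishes in
the stable module category.
\end{Exa}

\begin{Rem}\label{rem:endo}
For $N=1$, condition (LF\,3) says that each $X_Q$ has cohomology in at most one
degree. This is the setting of endosplit $p$-permutation resolutions and
endotrivial complexes; see \cite{Ric96,Mil25,Hua26}. If every $X_Q$ is a
one-dimensional module, then Lemma~\ref{lem:Bouc} and Theorem~\ref{thm:glue} show
that the glued complex is stably isomorphic to a $p$-permutation module $M$ with
$\dim M(Q)=1$ for all $Q\ne1$. This says exactly that $M$ is trivial plus free on
a Sylow subgroup. We recover Grodal's description of the group studied by Balmer.
\end{Rem}

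\section{The results}\label{sec:results}

We return to the blocks of the Introduction, with $\Gamma=G\times H$ and
$N=G\times1$.

\begin{Rem}\label{rem:pairs}
We recall from~\cite{AB79} that, given a Brauer pair $\pi'=(S,\eps')$ and
$R\le S$, there is a unique pair $\pi=(R,\eps)\le\pi'$. If $R\nor S$, then $\eps$
is the $S$-stable block with $\Br_S(\eps)\eps'=\eps'$. In that case
$N_\Gamma(R)\cap N_\Gamma(\pi')$ normalizes $\pi$, and
$X(\pi)(\pi')\cong X(\pi')$. Moreover
\begin{equation}\label{eq:ind}
X(R)\cong\bigoplus_\pi\Ind_{N_\Gamma(\pi)}^{N_\Gamma(R)}X(\pi),
\end{equation}
where $\pi=(R,\eps)$ runs over representatives of the $N_\Gamma(R)$-classes.
Subpairs of diagonal pairs are diagonal. A diagonal pair has a Brauer pair of $B$
and a Brauer pair of $B'$ as its two \emph{projections}.
\end{Rem}

\begin{Lem}\label{lem:diag}
Every Brauer pair of $B'$ is the projection of a diagonal pair, which is unique
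up to conjugation by $G\times1$. The symmetric statement holds for $B$. In
particular, if $(R,e\otimes f^\circ)$ and $(R,e\otimes f'^{\circ})$ are both
diagonal, then $f=f'$.
\end{Lem}

\begin{proof}
Existence is clear. Suppose that ${}^{(g,h)}\pi_Q$ and ${}^{(g',h')}\pi_{Q'}$ have
the same projection to $H$. Then $h'^{-1}h$ induces an isomorphism $Q\to Q'$ in
$\cF$. This isomorphism is also induced by some $g_0\in G$ carrying $(Q,e_Q)$ to
$(Q',e_{Q'})$. So the second pair equals ${}^{(g'g_0,h)}\pi_Q$, as required. In
the last statement, the two pairs are conjugate by some $(1,h)$ normalizing $R$.
Such an $h$ centralizes the projection of $R$ to $H$, and therefore fixes $f$.
\end{proof}

Here is the local criterion of Rickard and Rouquier in the form we need.

\begin{Prop}\label{prop:criterion}
A splendid complex $X$ is stably Rickard if and only if $X(\pi_Q)$ is a Rickard
complex of $(kC_G(Q)e_Q,kC_H(Q)f_Q)$-bimodules for all $1\ne Q\le P$.
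\end{Prop}

\begin{proof}
Consider the first map $\eta:B'\to E=\End^\bullet_G(X)$ of~\eqref{eq:units}; the
second is symmetric. Let $S\le H\times H$ be a nontrivial $p$-subgroup. We apply
Lemma~\ref{lem:formula} to the group $G\times H\times H$, its normal subgroup
$G$, and $\End^\bullet_k(X)$. The lifts of $S$ are the graphs of homomorphisms
$\rho:S\to G$. Writing $R_i=\{(\rho(s),s_i)\mid s=(s_1,s_2)\in S\}$, we get
\[
E(S)\cong\bigoplus_\rho\Hom^\bullet_{C_G(\rho S)}\big(X(R_1),X(R_2)\big),
\]
where $\rho$ is taken up to $G$-conjugacy. Hence, for a Brauer pair
$\sigma=(S,f_1\otimes f_2^\circ)$ of $H\times H$,
\[
E(\sigma)\cong\bigoplus_{(\rho,e)}\Hom^\bullet_{C_G(\rho S)}
\big(X(R_1,e\otimes f_1^\circ),\,X(R_2,e\otimes f_2^\circ)\big),
\]
where $e$ is a block of $kC_G(\rho S)$.

If a summand is nonzero, it involves two diagonal pairs with the same projection
to $G$. They are conjugate under $1\times H$ by Lemma~\ref{lem:diag}. It follows
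that $\sigma$ is conjugate to $\sigma_Q=(\Delta Q,f_Q\otimes f_Q^\circ)$ for some
$1\neq Q\le P$. The same conclusion holds if $B'(\sigma)\ne0$. For
$\sigma=\sigma_Q$, Lemma~\ref{lem:diag} shows that a single class $(\rho,e)$ can
contribute, and $\eta(\sigma_Q)$ is the natural map
\[
kC_H(Q)f_Q\to\End^\bullet_{C_G(Q)}(X(\pi_Q)).
\]
If the cone of $\eta$ is equivalent to a complex of projectives, all these maps
are homotopy equivalences. The converse follows from Lemma~\ref{lem:Bouc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:criterion} and Remark~\ref{rem:pairs}, a splendid stably
Rickard complex gives a local equivalence.

Conversely, let $(C_\pi)$ be a local equivalence, and put $C_\pi=0$ for
non-diagonal $\pi$. For $1\ne R\in\cS$ define
\begin{equation}\label{eq:family}
X_R=\bigoplus_\pi\Ind_{N_\Gamma(\pi)}^{N_\Gamma(R)}C_\pi
\end{equation}
as in~\eqref{eq:ind}. We check that this is a local family. By (LE\,1), it
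satisfies (LF\,1), and $\eps X_R\simeq C_{(R,\eps)}$ for every block $\eps$. Let
$R\nor S\in\cS$, let $\pi'=(S,\eps')$, and let $\pi=(R,\eps)\nor\pi'$. Then
\[
\eps'X_R(S)\simeq C_\pi(\pi')\simeq C_{\pi'}\simeq\eps'X_S
\]
over $N_\Gamma(\pi)\cap N_\Gamma(\pi')$, which is the stabilizer of $\eps'$ in
$N_\Gamma(R)\cap N_\Gamma(S)$. Inducing gives (LF\,2). Finally, by
Lemma~\ref{lem:diag}, the nonzero summands $\eps X_R$ lie in distinct blocks of
$kC_N(R)$. So $\End^\bullet_{C_N(R)}(X_R)$ is the sum of their endomorphism
complexes, and (LE\,3) gives (LF\,3).

In particular, a splendid stably Rickard complex is locally rigid. Its local
family is determined by its local equivalence through~\eqref{eq:ind}. The
injectivity of our map therefore follows from Theorem~\ref{thm:glue}.

The same theorem provides a complex $X$ with $X(\pi)\simeq C_\pi$ for all
nontrivial $\pi$. Replacing $X$ by $bXc$ and then by a minimal complex preserves
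this property. We claim that $X$ is now splendid. If not, choose a non-diagonal
$\pi=(R,\eps)$ with $X(\pi)\ne0$ and $|R|$ maximal. Then $R\ne1$, because
$X=bXc$, so $X(\pi)$ is contractible. All pairs above $\pi$ are non-diagonal, so
the Brauer quotients of $X(\pi)$ at larger subgroups vanish. Its terms are thus
projective over $N_\Gamma(\pi)/R$. In view of~\eqref{eq:ind}, this contradicts
Lemma~\ref{lem:nocontr}. So $X$ is splendid, and it is stably Rickard by
Proposition~\ref{prop:criterion}.
\end{proof}

From now on $P$ is abelian. Every morphism of $\cF$ then extends to an element
of the $p'$-group $\Aut_\cF(P)$. For a diagonal pair $\pi=(R,\eps)$ conjugate to
$\pi_Q$, the group $N_\Gamma(\pi)/C_\Gamma(R)\cong\Aut_\cF(Q)$ has order prime
to $p$. In particular, all $p$-subgroups of $N_\Gamma(\pi)$ lie in $C_\Gamma(R)$,
so that (LE\,2) makes sense for a family $Y$ as in Theorem~\ref{thm:gerbe}.

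\begin{Cons}\label{cons:gerbe}
Let $\cD$ be the category of nontrivial diagonal pairs, where a morphism
$\pi=(R,\eps)\to\pi'$ is a coset $\gamma C_\Gamma(R)$ with
${}^\gamma\pi\le\pi'$. It is equivalent to $\cF^*$ through $Q\mapsto\pi_Q$. Such
an element $\gamma$ defines a $k$-linear functor
\[
\beta_\gamma:V\longmapsto({}^\gamma V)(\pi')
\]
between the homotopy categories of $p$-permutation modules for the two
centralizers. Transitivity of Brauer quotients gives associative isomorphisms
$\beta_{\gamma'}\beta_\gamma\cong\beta_{\gamma'\gamma}$. For $z\in C_\Gamma(R)$,
the action of $z$ gives an isomorphism $\beta_{\gamma z}\cong\beta_\gamma$,
compatible with the previous ones.

By (LE\,3), the endomorphism ring of $Y_\pi$ in the homotopy category is the
center of a block. It is therefore local with residue field $k$. Define a
category $\hat\cD$ with the same objects as $\cD$. A morphism $\pi\to\pi'$ is a
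pair $(\gamma,u)$, where $u:\beta_\gamma Y_\pi\to Y_{\pi'}$ is an isomorphism in
the homotopy category. We identify pairs along
$\beta_{\gamma z}\cong\beta_\gamma$, and we take $u$ modulo those automorphisms
of $Y_{\pi'}$ which are congruent to $1$ modulo the radical. Put
\[
(\gamma',u')\circ(\gamma,u)=(\gamma'\gamma,\ u'\circ\beta_{\gamma'}(u)).
\]
This is well defined because a homomorphism between finite dimensional local
algebras preserves the radical. By (LE\,1) and (LE\,2), the lifts of each
morphism of $\cD$ form a $k^\times$-torsor. So $\hat\cD\to\cD$ is a central
extension by $k^\times$, and we let $o(Y)\in\rmH^2(\cF^*,k^\times)$ be its class.
It vanishes exactly when the extension has a functorial section.
\end{Cons}

\begin{proof}[Proof of Theorem~\ref{thm:gerbe}]
Let $\pi=(R,\eps)$ be an object of $\cD$, put $D=C_\Gamma(R)$, and let
$D\le L\le N_\Gamma(\pi)$. An \emph{extension} of $Y_\pi$ to $L$ is a complex of
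$p$-permutation $kL$-modules whose restriction to $D$ is homotopy equivalent to
$Y_\pi$. The action of $L$ on it defines a splitting of $\Aut_{\hat\cD}(\pi)$
over $L/D$. This is a bijection from homotopy classes of extensions to
splittings, by Clifford theory~\cite{Dad80}. Indeed, since $p\nmid|L/D|$, every
extension is a summand of $\Ind_D^LY_\pi$ up to homotopy. The endomorphism ring
of the latter, modulo its radical, is the twisted group algebra of $L/D$ given by
$\Aut_{\hat\cD}(\pi)$. The indecomposable summand attached to a simple module of
dimension $n$ restricts to $Y_\pi^{\oplus n}$, and the modules of dimension one
correspond to the splittings.

Let $s$ be a section of $\hat\cD\to\cD$. Its restriction to $\Aut_\cD(\pi)$ selects
an extension $C_\pi$ of $Y_\pi$ to $N_\Gamma(\pi)$, which we take to be a direct
summand of the induced complex. Then $R$ acts trivially on $C_\pi$, condition
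(LE\,3) holds, and $C_\pi(\pi')=0$ for non-diagonal $\pi'$. Functoriality of $s$
on isomorphisms gives (LE\,1).

For (LE\,2), let $\iota:\pi\to\pi'$ be an inclusion of diagonal pairs and put
$L=N_\Gamma(\pi)\cap N_\Gamma(\pi')$. Then $C_\pi(\pi')$ is an extension of
$Y_{\pi'}$ to $L$. Its splitting $s'$ is induced by the action of $L$ on $C_\pi$,
so it is characterized by
\[
s'(\gamma)\circ s(\iota)=s(\iota)\circ s(\gamma)\qquad\text{for }\gamma\in L.
\]
On the left $\gamma$ is an automorphism of $\pi'$, and on the right it is one of
$\pi$. Since $s$ is a functor, it satisfies the same equation. So $s'$ is the
restriction of $s$, and $C_\pi(\pi')\simeq C_{\pi'}$ over $L$. Thus $(C_\pi)$ is a
local equivalence, and Theorem~\ref{thm:main} produces $X$.

Conversely, given $X$ as in the statement, choose equivalences
$X(\pi)\simeq Y_\pi$. The canonical isomorphisms $\beta_\gamma X(\pi)\cong X(\pi')$
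then form a section, whose associated extensions are the $X(\pi)$. This proves
the first claim, and shows that every $X$ comes from a section.

The sections form a torsor under the group of functors
$\lambda:\cF^*\to k^\times$. By Theorem~\ref{thm:main}, the sections $s$ and
$\lambda s$ give stably isomorphic complexes exactly when $\lambda$ is trivial on
all automorphism groups. Coboundaries have this property. Conversely, if
$\lambda$ has it, modify $\lambda$ by a coboundary so that it is trivial on the
inclusions $Q\le P$. Then $\lambda=1$, since every morphism of $\cF$ extends to an
automorphism of $P$. So the classes of complexes form a torsor under
$\rmH^1(\cF^*,k^\times)$.
\end{proof}

\begin{Exa}\label{exa:obstr}
Let $p$ be odd and $P=\mathbb{F}_p^3$. Let $I=\{1,t_1,t_2,t_3\}$ be the group of
diagonal sign matrices of determinant one, where $t_i$ fixes the $i$-th axis
$Q_i$. Take $G=H=P\rtimes I$ and $B=B'=kG$. Then
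$C_G(Q_i)=P\rtimes\langle t_i\rangle$, and $C_G(Q)=P$ for all other
$1\neq Q\le P$. Let $Y_{\pi_Q}$ be the bimodule $kC_G(Q)$, except that for
$Q=Q_1$ we twist it on one side by the sign character of $\langle t_1\rangle$.
Together with its conjugates, this is a family as in Theorem~\ref{thm:gerbe}.

If it came from some $X$, then $X(\pi_P)$ would be $kP$, with $\Delta I$ acting
by conjugation twisted by a character $\lambda$ of $I$. Comparison with
$Y_{\pi_{Q_i}}(\pi_P)$ would give $\lambda(t_1)=-1$ and
$\lambda(t_2)=\lambda(t_3)=1$. This is impossible because $t_1t_2t_3=1$. Hence
$o(Y)\ne0$, and the normalizers in Definition~\ref{def:LE} cannot be replaced by
centralizers.
\end{Exa}

We close with the consequence for Brou\'e's conjecture. Take $H=N_G(P,e_P)$ and
$c=e_P$. As $P$ is abelian, $B$ and $B'$ have the same fusion system. The
splendid form of the conjecture predicts a splendid Rickard complex between them.
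At the top pair $\pi_P$, the module $kC_G(P)e_P=B'(\Delta P)$ satisfies (LE\,2)
and (LE\,3), so there is always a starting point for the following induction.

\begin{Cor}\label{cor:Broue}
Let $Q<P$, possibly trivial. Suppose that complexes $C_\pi$ satisfying
\textup{(LE\,1--3)} are given for all diagonal pairs $\pi=(R,\eps)$ with
$|R|>|Q|$. Then there is a complex $Z_Q$ of $p$-permutation
$k[N_\Gamma(\pi_Q)/\Delta Q]$-modules, lying in the block $e_Q\otimes f_Q^\circ$
and projective over $C_G(Q)$, such that
\[
Z_Q(\pi)\simeq C_\pi\qquad\text{for all }\pi\neq\pi_Q\text{ with }\pi_Q\nor\pi,
\]
where $C_\pi=0$ for non-diagonal $\pi$. It is unique up to stable isomorphism.

Call $C$ a \emph{lift} of $Z_Q$ if it is stably isomorphic to $Z_Q$ and satisfies
\textup{(LE\,3)}. There is a splendid Rickard complex between $B$ and $B'$ if and
only if, starting from some $C_{\pi_P}$, one can choose lifts $C_{\pi_Q}$
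successively down to $Q=1$. Lifts for all $Q\neq1$ yield a splendid stably Rickard
complex.
\end{Cor}

\begin{proof}
Form the complexes $X_R$ of~\eqref{eq:family} for
$\Delta Q<R\le N_\Gamma(\pi_Q)$. Their summands
$\Br_R(e_Q\otimes f_Q^\circ)X_R$ form a local family for the group
$N_\Gamma(\pi_Q)/\Delta Q$ with normal subgroup $C_G(Q)$, by the verification
made in the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:glue} gives $Z_Q$,
after multiplication by $e_Q\otimes f_Q^\circ$, and its uniqueness.

A lift has the same Brauer quotients as $Z_Q$, up to homotopy. If we choose it
minimal, it vanishes at non-diagonal pairs, again as in the proof of
Theorem~\ref{thm:main}. So it satisfies (LE\,2). We transport it to the
conjugates of $\pi_Q$ and continue. A lift for $Q=1$ is a splendid Rickard
complex, and $Z_1$ is stably Rickard by Proposition~\ref{prop:criterion} once it
is chosen minimal. Conversely, if $X$ is a splendid Rickard complex, then the
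$X(\pi_Q)$ satisfy (LE\,1--3), and they are successive lifts by the uniqueness of
the $Z_Q$.
\end{proof}

\end{document}
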